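\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\newcommand{\A}{\mathbb A}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\m}{\mathfrak m}
\newcommand{\fP}{\mathfrak P}
\newcommand{\cM}{\mathcal M}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{theorem}{Theorem}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremone}{Theorem 1}
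\newtheorem*{theoremtwo}{Theorem 2}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title[Smooth subrings and isolated singularities]{Wild Covers, Smooth Subrings and Isolated Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be an algebraically closed field of characteristic $p>0$ and $S$ a positively graded polynomial ring over $F$. Let $R\subset S$ be a normal graded subring over which $S$ is finite and generically separable. The extension need not be Galois, and $p$ may divide its degree. Let $G$ be the group of its Galois closure.

\medskip\noindent\textbf{Theorem A.} \emph{$R$ is a polynomial ring if and only if $G$ is generated by pseudo-reflections and $\Spec R$ is smooth away from its vertex.}

\medskip\noindent\textbf{Theorem B.} \emph{If $\Spec R$ is smooth away from its vertex, then $R\cong S(W)^H$, where $H\subset GL(W)$ has order prime to $p$ and acts freely on $W-\{0\}$.}

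\medskip\noindent For rings of invariants of linear groups, Theorem A is the Kemper--Malle conjecture, recently proved by Y. Chen. For extensions of degree prime to $p$, Theorem B follows from the solution of Gurjar's conjecture by Z. Liu and Z. Xu. We need neither a group action on $S$ nor a restriction on the degree.
\end{abstract}

\maketitle

\section{\bf Introduction}
Let $F$ be an algebraically closed field of characteristic $p>0$, and let $S=F[x_1,\dots,x_n]$, where the $x_i$ have positive degrees and $n\ge2$. Throughout, $R\subset S$ is a normal graded $F$-subalgebra such that $S$ is a finite $R$-module and the extension of quotient fields $Q(S)/Q(R)$ is separable. We write $X=\Spec R$, and $o\in X$ for the vertex. We call $R$ an \emph{isolated singularity} if $X-\{o\}$ is smooth.

\begin{question}
When is $R$ a polynomial ring, and which isolated singularities occur as $R$?
\end{question}

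The classical case is $R=S(V)^G$, for a finite group $G\subset GL(V)$. If $p\nmid|G|$, the Shephard--Todd--Chevalley--Serre theorem says that $R$ is polynomial exactly when pseudo-reflections generate $G$. In the modular case one has the following.

\begin{theorem}[Y. Chen \cite{Ch}]
$S(V)^G$ is a polynomial ring if and only if $G$ is generated by pseudo-reflections and the stabilizer of each nonzero vector of $V^*$ has a polynomial ring of invariants.
\end{theorem}

Necessity is due to Serre \cite{Se}. Sufficiency, known as the Kemper--Malle conjecture, had been proved for irreducible $V$ in \cite{KM} and for $G\subset SL(V)$ by Braun \cite{Br}. The condition on stabilizers means that $S(V)^G$ is an isolated singularity \cite[Section 2]{Br}. It follows that isolated linear quotient singularities are non-modular \cite{Br,Ch}.

Without a group, the best result is the recent solution of Gurjar's conjecture.

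\begin{theorem}[Z. Liu \cite{Liu}, Z. Xu \cite{Xu}]
A normal variety which has a smooth finite cover of degree prime to the characteristic has only tame quotient singularities.
\end{theorem}

Both proofs depend on averaging. Chen averages over the cosets of the stabilizer of a vector fixed by a Sylow $p$-subgroup, while Liu and Xu divide the trace by the degree. For a non-Galois extension of degree divisible by $p$ neither device is available. We answer the question in this remaining case as well.

Let $L$ be the Galois closure of $Q(S)/Q(R)$, let $G=\Gal(L/Q(R))$, and let $B$ be the integral closure of $R$ in $L$. An element of $G$ is called a \emph{pseudo-reflection} if it acts trivially modulo a height one prime of $B$. For $R=S(V)^G$ this is the usual notion, with the identity allowed.

\begin{theorema}
$R$ is a polynomial ring if and only if:
\begin{enumerate}
\item $G$ is generated by pseudo-reflections, and
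\item $R$ is an isolated singularity.
\end{enumerate}
\end{theorema}

In fact smoothness has to be checked along one curve only. The \emph{slope} of a morphism $\gamma:\A^1\to X$ whose image is not $\{o\}$ is
$$\tau(\gamma)=\max\{\deg\gamma^*f/\deg f \mid f\in R_+\text{ homogeneous},\ \gamma^*f\ne0\}.$$
The maximum is attained on any set of homogeneous generators. The \emph{leading point} $y\in X-\{o\}$ of $\gamma$ is defined by taking $f(y)$ to be the coefficient of $t^{\tau(\gamma)\deg f}$ in $\gamma^*f$, for homogeneous $f$. A \emph{line} is a non-constant $\gamma$ which misses $o$. Lines exist, for instance the image of $t\mapsto(1,t,0,\dots,0)\in\Spec S$. Slopes have bounded denominators, so there is a least slope of a line. We shall prove Theorem A with (2) weakened to:
\begin{enumerate}
\item[(2')] Some line of least slope lies in the smooth locus of $X$, and so does its leading point.
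\end{enumerate}

\begin{theoremb}
Suppose $R$ is an isolated singularity. Then there is a graded polynomial ring $S(W)$ with $R\subset S(W)\subset S$ and $R=S(W)^H$, where $H\subset GL(W)$ has order prime to $p$ and acts freely on $W-\{0\}$. Thus $(H,W)$ is the reduction mod $p$ of a member of the Zassenhaus--Vincent--Wolf list.
\end{theoremb}

In particular such an $R$ is Cohen--Macaulay, strongly $F$-regular and a direct summand of $S$. The theorems apply to all finite groups of graded automorphisms of $S$, linear or not. The examples in Section 4 show that Theorem B fails if any one of separability, the grading, or isolatedness is dropped.

Theorem A is deduced from two results. Let $U$ be the smooth locus of $X-\{o\}$, and let $S^+$ be the graded absolute integral closure of $S$, recalled in Section 2.

\begin{theoremone}
Suppose condition $(1)$ of Theorem A holds. Then:
\begin{enumerate}
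\item[(a)] For each finitely generated graded $R$-module $M$, the homogeneous elements of least degree in $\Hom_R(M,S^+)$ take their values in $R$.
\item[(b)] There is a nowhere vanishing homogeneous $n$-form $\omega$ on $U$.
\item[(c)] Let $m\geq1$, and let $y\in U$ be a point at which all homogeneous elements of degree not divisible by $m$ vanish. Let $w_1,\dots,w_n\in\{1,\dots,m\}$ represent the degrees of the $\mathbb Z/m$-graded space $\m_y/\m_y^2$. Then
$$w_1+\dots+w_n\le\deg\omega.$$
\end{enumerate}
\end{theoremone}

Let $\Pi=\Spec F[z,t]-\{0\}$, with $\deg z=1$ and $\deg t=m$, and let $\varphi:\Pi\to U$ preserve degrees. The sections of $\varphi^*\Omega_U$ form a reflexive graded $F[z,t]$-module, which is therefore free. We call the degrees $e_1,\dots,e_n$ of a homogeneous basis the \emph{exponents} of $\varphi$.

\begin{theoremtwo}
Suppose conditions $(1)$ and $(2')$ hold. After multiplying all degrees by a positive integer, one can find $m\ge1$, a finite graded extension domain $C\supset R$, and a $\Ga$-action $\theta=\sum_j\theta_jt^j:C\to C[t]$, such that:
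\begin{enumerate}
\item[(a)] $\theta_j$ has degree $-jm$, and the sets $\theta_j(R)$ generate $C$.
\item[(b)] The orbit of the vertex of $\Spec C$ contains a point lying over $U$.
\item[(c)] For a general $\zeta\in\Spec C$, the rule $f\mapsto\sum_j\theta_j(f)(\zeta)z^{\deg f-jm}t^j$ defines a map $\varphi_\zeta:\Pi\to U$ whose exponents satisfy $\sum_a\lceil e_a/m\rceil=n$.
\end{enumerate}
\end{theoremtwo}

Theorem 1(c) is what makes the family of lines of least slope large enough to cover $X$, and this family is $\Spec C$. The group $\Ga$ acts on it by translating the parameter of a line. Theorem 1(a) then shows that the action descends to $X$. It carries the vertex to a smooth point, so $X$ is smooth.

The proof of Theorem 1(a) adapts Serre's argument \cite{Se}, which is also the basis of \cite{Ch}. The use of absolute integral closures in that argument is due to Liu \cite{Liu}. Theorem 2 follows the method of Mori \cite{Mo}, and the way separability enters the proof of Theorem A is taken from Lazarsfeld \cite{La}. Orbifold rational curves of the kind used here were studied over $\mathbb C$ by Li and Zhou \cite{LZ}, who related the dimensions of their moduli to minimal log discrepancies. The main new steps are the inequality of Theorem 1(c) and the descent of the $\Ga$-action. No classification of finite groups is used for Theorem A.

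\section{\bf Theorem A}
Fix an algebraic closure $\bar K$ of $K=Q(R)$ containing $L$, and put $\Gamma=\Aut(\bar K/K)$.

Let $D$ be a finitely generated positively graded domain over $F$. An element of an algebraic closure of $Q(D)$ is \emph{homogeneous of degree} $d\in\mathbb Q_{\ge0}$ if it is a root of some $Y^r+a_1Y^{r-1}+\dots+a_r$ with $a_i\in D_{id}$. These elements span a $\mathbb Q_{\geq0}$-graded domain $D^+$ with $D^+_0=F$. Each finite graded extension domain of $D$ embeds in $D^+$.

\begin{Theorem}[Hochster--Huneke {\cite[Section 4 and Theorem 5.15]{HH}}]\label{HH}
Every homogeneous system of parameters of $D$ is a regular sequence on $D^+$.
\end{Theorem}

We have $S^+=R^+$, and $\Gamma$ acts on this ring by graded automorphisms. The field $L$ is generated by the conjugates of the $x_i$, so $B$ is a graded subring of $S^+$. Let $\m^+$ be the ideal of $S^+$ spanned by the elements of positive degree.

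\begin{Lemma}\label{flat}
The $S$-module $S^+$ is flat. So is every homogeneous prime $\fP\subset S^+$ such that $\fP\cap S$ has height one.
\end{Lemma}

\pf A $\mathbb Q_{\ge0}$-graded $S$-module $E$ is free as soon as $\Tor_1^S(F,E)=0$. Hence $S^+$ is free, by Theorem \ref{HH}.

Homogeneous monic polynomials over $S^+/\fP$ lift to $S^+$ and therefore split. Thus $S^+/\fP\cong(S/\fP\cap S)^+$. By Theorem \ref{HH}, $S_+$ contains a regular sequence of length $n-1$ on this module. Consequently
$$\Tor_1^S(F,\fP)\cong\Tor_2^S(F,S^+/\fP)\cong\Ext_S^{n-2}(F,S^+/\fP)=0.\ \Box$$

From here until the end of the proof of Theorem 1, we assume condition (1) of Theorem A.

\begin{Lemma}\label{trivial}
Let $M$ be a finitely generated graded $R$-module and $M^+=\Hom_R(M,S^+)$. Then $M^+=S^+\Hom_R(M,S)$, and $(g-1)M^+\subset\m^+M^+$ for all $g\in\Gamma$.
\end{Lemma}

\pf A finite presentation of $M$ gives $\Hom_R(M,E)=\Hom_R(M,S)\otimes_SE$ for every flat $S$-module $E$. Taking $E=S^+$ proves the first claim. It also shows that $\Aut(\bar K/L)$, which fixes $S$, acts trivially on $M^+/\m^+M^+$.

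Let $g\ne1$ be a pseudo-reflection, acting trivially modulo a height one prime $\mathfrak q$ of $B$. This prime is minimal over the homogeneous ideal generated by $(g-1)B$, so it is homogeneous. Inertia groups surject onto inertia groups in normal extensions \cite[V, \S2]{Bou}. Hence $g$ lifts to some $\tilde g\in\Gamma$ which acts trivially modulo a prime $\fP$ of $S^+$ lying over $\mathfrak q$. By incomparability $\fP$ is homogeneous. Lemma \ref{flat} now gives
$$(\tilde g-1)M^+\subset\Hom_R(M,\fP)=\fP\Hom_R(M,S)\subset\m^+M^+.$$
By condition (1), these lifts and $\Aut(\bar K/L)$ generate $\Gamma$. $\Box$

\begin{Proposition}\label{descent}
Let $u:M'\to M$ be a homogeneous map of finitely generated graded $R$-modules. Let $I$ be the image of $u^*:\Hom_R(M,S)\to\Hom_R(M',S)$. Then the homogeneous elements of least degree in $I$ take their values in $R$.
\end{Proposition}

\pf Put $I^+=u^*(M^+)$. By Lemma \ref{trivial}, $I^+=S^+I$ and $(g-1)I^+\subset\m^+I^+$ for all $g\in\Gamma$. If $\psi\in I$ has the least degree $d$, then $\m^+I^+$ vanishes in degree $d$. So $\Gamma$ fixes $\psi$. The values of $\psi$ lie in $S$, hence are separable over $K$. They therefore lie in $K\cap S=R$. $\Box$

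\medskip
Let $T$ be the module of $F$-derivations of $R$, and let $E_j=\Hom_R(\bigwedge^jT,R)$. Since $X-U$ has codimension at least two, $E_j$ is the module of $j$-forms on $U$.

Fix $y$, $m$ and $w_1,\dots,w_n$ as in Theorem 1(c). The ideal $\m_y\subset R$ is homogeneous for the $\mathbb Z/m$-grading. Choose local parameters $u_1,\dots,u_n\in\m_y$ which are homogeneous of degrees $w_1,\dots,w_n$ for this grading. Expand a nonzero form $\eta$ at $y$ in the monomials $u^\alpha du_{a_1}\wedge\dots\wedge du_{a_j}$, and give both $u_a$ and $du_a$ the weight $w_a$. Let $v(\eta)$ be the least weight of a monomial which occurs. If $\eta$ is homogeneous, then
\begin{equation}\label{cong}
v(\eta)\equiv\deg\eta\pmod m.
\end{equation}

\begin{Proposition}\label{ineq}
Every nonzero homogeneous $\eta\in E_j$, $j\ge0$, satisfies $v(\eta)\le\deg\eta$.
\end{Proposition}

\pf Suppose not, and choose a counterexample $\eta$ of least degree, with $j$ allowed to vary.

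We first reduce to $j\ge1$. If $j=0$, then $\eta$ is a non-constant function. It is not a $p$-th power in $R$, since its root would be a counterexample of smaller degree. As $R$ is normal, $d\eta\ne0$. Now $v(d\eta)\ge v(\eta)$ and $\deg d\eta=\deg\eta$, so we may replace $\eta$ by $d\eta$.

The form $\eta$ defines a homogeneous map $\bigwedge^{j-1}T\to E_1$, to which we apply Proposition \ref{descent}. Since $S$ is a reflexive $R$-module, $\Hom_R(E_1,S)$ is the module of derivations $\xi:R\to S$. Thus $I$ consists of the contractions $\iota_\xi\eta$. By separability, the restrictions of the $\partial/\partial x_i$ form a $Q(S)$-basis of the derivations $R\to Q(S)$. They have negative degrees, and one of them has nonzero contraction with $\eta$. We obtain a nonzero homogeneous form
$$\eta'=\iota_\xi\eta\in E_{j-1},\qquad \deg\eta'<\deg\eta,$$
for some derivation $\xi:R\to S$.

Let $O$ be the local ring of $X$ at $y$, and let $D_1,\dots,D_n$ be the derivations dual to $du_1,\dots,du_n$. Then $\eta'=\sum_as_a\,\iota_{D_a}\eta$ with $s_a\in S\otimes_RO$. Since $O$ is regular, $S\otimes_RO$ is free over $O$ and has an $O$-linear retraction onto $O$. Applying it, we may take $s_a\in O$. Contraction with $D_a$ lowers weights by $w_a\le m$, so $v(\eta')\ge v(\eta)-m$.

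On the other hand, $v(\eta)>\deg\eta$ and (\ref{cong}) give $v(\eta)\ge\deg\eta+m$. Hence
$$v(\eta')\ge\deg\eta>\deg\eta',$$
contradicting the choice of $\eta$. $\Box$

\medskip\noindent\underline{The proof of Theorem 1}

By Lemma \ref{trivial}, $\Hom_R(M,S^+)$ and $\Hom_R(M,S)$ have the same component of least degree. So (a) is Proposition \ref{descent} for the identity map of $M$.

The $S$-module $\Hom_R(\bigwedge^nT,S)$ is reflexive of rank one, and hence free. By (a), its homogeneous generator $\omega$ lies in $E_n$. Every element of $E_n$ has the form $s\omega$ with $s\in S\cap K=R$. This proves (b).

At $y$, the form $\omega$ is a unit times $du_1\wedge\dots\wedge du_n$. Thus $v(\omega)=\sum w_a$, and (c) follows from Proposition \ref{ineq}. $\Box$

\begin{Lemma}\label{purity}
Let $A\subset A'$ be a finite extension of normal positively graded domains over $F$ which is \'etale in codimension one. If $A$ is a polynomial ring, then $A'=A$.
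\end{Lemma}

\pf By purity of the branch locus the extension is \'etale. Only one point lies over the vertex, so its degree is one. $\Box$

\medskip\noindent\underline{The proof of Theorem A}

Let $N\lhd G$ be the subgroup generated by the pseudo-reflections. Then $B^N$ is \'etale over $R$ in codimension one. If $R$ is polynomial, Lemma \ref{purity} gives $N=G$, and (2) is clear.

Conversely, assume (1) and (2'), and take $m,C,\theta$ from Theorem 2, which is proved in Section 3. Let $\pi:\Spec S\to X$ be the given map. Choose a general $\zeta\in\Spec C$ and write $\varphi=\varphi_\zeta$. The point $\varphi(1,0)$ is the image of $\zeta$, so it is a general point of $X$. In particular $\pi$ is \'etale over it.

\smallskip
\emph{Step 1: the exponents of $\varphi$ satisfy $0<e_a\le m$.}
Let $\Pi'$ be an irreducible component of $\Pi\times_X\Spec S$ which dominates $\Pi$, with its reduced structure. Its ring of functions is a graded domain integral over $F[z,t]$, so it is zero in negative degrees. The $\partial/\partial x_i$ pull back to sections of $\varphi^*T_U$ over $\Pi'$, and they form a basis at the generic point.

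Express these sections in the homogeneous basis of $\varphi^*T_U$, whose degrees are $-e_1,\dots,-e_n$. For each $a$ there is an $i$ such that the $a$-th coordinate of $\partial/\partial x_i$ is nonzero. That coordinate has degree $e_a-\deg x_i$, whence $e_a>0$. The equality $\sum\lceil e_a/m\rceil=n$ now forces $e_a\le m$.

\smallskip
\emph{Step 2: a bound for differential operators.}
Let $J$ be the kernel of the multiplication $R\otimes_FR\to R$. Put $\mathcal P^j=(R\otimes_FR)/J^{j+1}$, an $R$-module through the left factor. We claim that each nonzero homogeneous $\delta\in\Hom_R(\mathcal P^j,R)$ has degree at least $-jm$.

Over $U$, the module $\mathcal P^j$ is filtered with quotients $\Sym^i\Omega_U$, $0\le i\le j$. So $\delta$ induces a nonzero map $\Sym^i\Omega_U\to\mathcal O_U$ of the same degree, for some $i\le j$. For general $\zeta$ its pull-back by $\varphi$ is nonzero. By Step 1, $\Sym^i\varphi^*\Omega_U$ has a basis in degrees at most $im$. One of the basis elements maps to a nonzero polynomial in $z,t$, so $\deg\delta\ge-im\geq-jm$.

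\smallskip
\emph{Step 3: descent of the action.}
Embed $C$ in $S^+$ as a graded $R$-algebra. The homomorphism $R\otimes_FR\to C[t]$, $f\otimes f'\mapsto f\theta(f')$, sends $J$ into $tC[t]$. Its coefficient of $t^j$ is thus an element of $\Hom_R(\mathcal P^j,S^+)$ of degree $-jm$.

By Theorem 1(a) and Step 2, this module has no nonzero element of smaller degree. Theorem 1(a) then shows that $\theta_j(R)\subset R$. Hence $C=R$, by Theorem 2(a).

So $\Ga$ acts on $X$, and by Theorem 2(b) the orbit of $o$ meets $U$. Therefore $X$ is smooth at $o$. A positively graded algebra which is regular at its vertex is a polynomial ring. $\Box$

\section{\bf Theorem 2}
We assume conditions (1) and (2'). Let $\gamma_0$ be a line as in (2'), and let $y\in U$ be its leading point. After multiplying all degrees by a positive integer, we may suppose that the least slope of a line is $1/m$ with $m\in\mathbb N$. Then $f(y)=0$ whenever $f$ is homogeneous and $m\nmid\deg f$, so Theorem 1(c) applies to $y$ and $m$.

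Let $f_1,\dots,f_r$ be homogeneous generators of $R$, of degrees $d_1,\dots,d_r$. Let $\cM$ be the scheme of all morphisms $\gamma:\A^1\to X$ of the form
\begin{equation}\label{shape}
P_i:=\gamma^*f_i=f_i(y)\,t^{d_i/m}+\sum_{0\le j<d_i/m}c_{ij}t^j,\qquad i=1,\dots,r.
\end{equation}
The first term is zero if $m\nmid d_i$. The scheme $\cM$ is closed in the affine space with coordinates $c_{ij}$. By homogenization, its points with values in an $F$-algebra $A$ are the graded homomorphisms
$$\varphi:R\to A[z,t]\quad\text{such that}\quad\varphi(f)\equiv f(y)t^{\deg f/m}\pmod z$$
for homogeneous $f$.

Scaling $z$ gives a positive grading of $F[\cM]$, with $\deg c_{ij}=d_i-jm$. The substitutions $t\mapsto t+cz^m$ give an action of $\Ga$. The evaluation map
$$\varepsilon:\cM\to X,\qquad\gamma\mapsto\gamma(0),$$
preserves degrees.

Let $\cM^\circ$ be the set of $\gamma$ with $\gamma(\A^1)\subset U$, or equivalently with $\varphi(\Pi)\subset U$. It contains $\gamma_0$ and is stable under both actions. It is also open. Indeed, some homogeneous $f$ vanishes on $X-U$ and has $f(y)=1$. Then $\gamma^*f$ is monic of fixed degree, so the preimage of $X-U$ in $\cM\times\A^1$ is finite over $\cM$. Let $Z$ be the closure of $\cM^\circ$, with its reduced structure.

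The next result is a form of bend and break.

\begin{Proposition}\label{finite}
The morphism $\varepsilon:Z\to X$ is finite.
\end{Proposition}

\pf Since $Z$ is affine, it is enough to prove properness. Let $\Lambda$ be an algebraic closure of $F((\varpi))$, with its usual absolute value; its residue field is $F$. By the valuative criterion, applied to curves meeting the dense open set $\cM^\circ$, it suffices to prove the following:

\emph{If $\gamma\in\cM^\circ(\Lambda)$ and $|P_i(0)|\le1$ for all $i$, then all coefficients of the $P_i$ have absolute value at most $1$.}

For $a\in\Lambda$ and $\rho\in\mathbb R$ put
$$\Big\|\sum_j b_j(t-a)^j\Big\|_{a,\rho}=\max_j|b_j|e^{j\rho},\qquad h_a(\rho)=\max_i\frac1{d_i}\log\|P_i\|_{a,\rho}.$$
The number $h_a(\rho)$ depends only on the closed disc of centre $a$ and radius $e^\rho$. The function $h_a$ is convex and piecewise linear, and its break points lie in $\log|\Lambda^\times|$. Since $\gamma(a)\ne o$, it is constant for $\rho\ll0$, with value
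$$h_a(-\infty)=\max_i d_i^{-1}\log|P_i(a)|.$$
By (\ref{shape}), $h_a(\rho)=\rho/m$ for $\rho\gg0$. Let $\rho(a)$ be the first break point of $h_a$.

Given $b\in\Lambda^\times$, put $\rho=\log|b|$ and choose $\lambda\in\Lambda^\times$ with $\log|\lambda|=h_a(\rho)$. The polynomials $\lambda^{-d_i}P_i(a+bt)$ have integral coefficients. Their reductions $\bar P_i\in F[t]$ are not all zero, and they define a morphism $\bar\gamma:\A^1\to X$. Directly from the definitions:
\begin{enumerate}
\item[(i)] the right derivative of $h_a$ at $\rho$ is $\tau(\bar\gamma)$;
\item[(ii)] for $|c|\le1$, the left derivative of $h_{a+bc}$ at $\rho$ is $\min_i\ord_{\bar c}(\bar P_i)/d_i$.
\end{enumerate}

At $\rho=\rho(a)$ some $\bar P_i$ is non-constant, by (i). The corresponding disc then contains a root $a'$ of a nonzero $P_i$, and $\rho(a')\le\rho(a)$. There are finitely many such roots, so the function $\rho(\cdot)$ attains a minimum $\rho_0$. Fix $a$ with $\rho(a)=\rho_0$.

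For the disc of centre $a$ and radius $e^{\rho_0}$, all the left derivatives in (ii) are zero. So the associated $\bar\gamma$ misses $o$, and it is a line. Its slope is at least $1/m$. By (i) and convexity we get
\begin{equation}\label{h}
h_a(\rho)=\max(\rho,\rho_0)/m\quad\text{for all }\rho.
\end{equation}

Put $\rho_1=\max(\rho_0,\log|a|)$. We claim that $h_0(-\infty)=\rho_1/m$. If $\log|a|\le\rho_0$, then $\rho(0)\ge\rho_0$ gives $h_0(-\infty)=h_0(\rho_0)=h_a(\rho_0)$, as required.

If $\log|a|>\rho_0$, form the reduction with $b=-a$. By (\ref{h}), both derivatives of $h_a$ at $\rho_1$ equal $1/m$. Thus each nonzero $\bar P_i$ has order at least $d_i/m$ at $0$ and degree at most $d_i/m$, and is a monomial. Hence $\bar\gamma(1)\ne o$. Since $t=1$ corresponds to $a+b=0$, this says that $h_0(-\infty)=h_a(\rho_1)=\rho_1/m$. The claim is proved.

By hypothesis $h_0(-\infty)\le0$. Therefore $\rho_0\le0$ and $|a|\le1$. So $h_0(0)=h_a(0)=0$, which is the desired bound on the coefficients. $\Box$

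\begin{Proposition}\label{dim}
Let $\varphi\in\cM^\circ(F)$ have exponents $e_1,\dots,e_n$. Then
$$\dim_\varphi\cM\ \ge\ \sum_a\lceil e_a/m\rceil\ \ge\ n.$$
\end{Proposition}

\pf Let $A$ be an Artinian local $F$-algebra with residue field $F$. The ring of functions on $\Pi_A$ is $A[z,t]$. So a deformation of $\varphi$ over $A$ is a $\Gm$-equivariant map $\Pi_A\to U$ which lifts $\varphi$ and is unchanged along $z=0$.

Consider lifting such a map through a small extension of $A$. On each of the affine charts $z\ne0$ and $t\ne0$, a lift with the prescribed restriction to $z=0$ exists, because $U$ is smooth. It can be chosen equivariant, because $\Gm$ is linearly reductive. Two such lifts differ by a section of $z\varphi^*T_U$ of degree zero. Thus $H^0(\Pi,z\varphi^*T_U)_0$ is the tangent space of $\cM$ at $\varphi$, and $H^1(\Pi,z\varphi^*T_U)_0$ is an obstruction space. The dimension of $\cM$ at $\varphi$ is at least the difference of their dimensions \cite[I.2]{Ko}.

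The summand of exponent $e$ contributes monomials $z^it^j$ with $i+jm=e$. Those with $i\ge1$ and $j\ge0$ span its $H^0$, and those with $i\le0$ and $j\le-1$ span its $H^1$. The difference of the two counts is $\lceil e/m\rceil$. This proves the first inequality.

The point $(z,t)=(0,1)$ maps to $y$. Comparing the $\mathbb Z/m$-gradings of the fibre of $\varphi^*\Omega_U$ at this point, we may order the $w_a$ so that $e_a\equiv w_a\pmod m$. As $1\le w_a\le m$, we have $\lceil e_a/m\rceil=1+(e_a-w_a)/m$. The form $\omega$ of Theorem 1(b) trivializes $\det\varphi^*\Omega_U$, so $\sum e_a=\deg\omega$. By Theorem 1(c),
$$\sum_a\lceil e_a/m\rceil=n+\frac{\deg\omega-\sum_aw_a}{m}\ge n.\ \Box$$

\medskip\noindent\underline{The proof of Theorem 2}

By Proposition \ref{finite}, $\dim Z\le n$. So both inequalities of Proposition \ref{dim} are equalities at every point of $\cM^\circ$. Let $Z_1$ be an irreducible component of $Z$, and put $C=F[Z_1]$. Then $Z_1$ has dimension $n$, and $\varepsilon:Z_1\to X$ is finite and surjective.

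The connected groups $\Gm$ and $\Ga$ preserve $Z_1$. Thus $C$ is a finite graded extension domain of $R$, with a $\Ga$-action $\theta$. For $f\in R$, the element $\theta_j(f)$ is the coefficient of $t^j$ in $\gamma^*f$, viewed as a function of $\gamma\in Z_1$. This proves (a), since these coefficients include the $c_{ij}$.

The vertex of $Z_1$ is the morphism given by $\gamma^*f=f(y)t^{\deg f/m}$. Its translate by $1$ is mapped by $\varepsilon$ to $y\in U$, which proves (b). Finally, (c) holds on the dense open set $Z_1\cap\cM^\circ$. $\Box$

\section{\bf Isolated singularities in prime characteristic}

\noindent\underline{The proof of Theorem B}

As before, let $N$ be the subgroup of $G$ generated by the pseudo-reflections. Following \cite[Section 3]{Xu}, put $R'=B^N$ and $H=G/N$. Then $R=R'^H$, and $R'$ is \'etale over $R$ in codimension one.

Let $G_S=\Gal(L/Q(S))$. The inertia groups of $G_S$ at height one primes lie in $N\cap G_S$. So $B^{N\cap G_S}$ is \'etale in codimension one over $B^{G_S}=S$. By Lemma \ref{purity}, $G_S\subset N$, that is, $R'\subset S$.

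By purity, $\Spec R'$ is \'etale over the smooth variety $X-\{o\}$. Hence $R'$ is an isolated singularity, and $H$ acts freely away from its vertex. The group of the Galois closure of $Q(S)/Q(R')$ is a quotient of $N$, so it is generated by pseudo-reflections. Theorem A shows that $R'$ is a polynomial ring.

Let $d$ be the largest degree of a polynomial generator of $R'$. Factoring out all homogeneous elements of positive degree less than $d$ leaves a polynomial ring generated in degree $d$, on which $H$ acts linearly. An element of order $p$ would fix a nonzero point of its spectrum, contrary to freeness. Therefore $p\nmid|H|$.

By Maschke's theorem, $(R'_+)^2$ has a graded $H$-stable complement $W$ in $R'_+$. Then $R'=S(W)$. The group $H$ acts freely on $W^*-\{0\}$, and hence on $W-\{0\}$. Such representations of groups of order prime to $p$ are reductions of fixed point free complex representations (\cite[Theorem 3.13]{St}, \cite[Section 4]{Br}). The latter form the Zassenhaus--Vincent--Wolf list \cite{Wo}. $\Box$

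\begin{Corollary}
If $R$ is an isolated singularity, then $R$ is Cohen--Macaulay, strongly $F$-regular, and a direct summand of $S$.
\end{Corollary}

\pf The ring $S$ is free over $S(W)$, and averaging over $H$ splits $R\subset S(W)$. A direct summand of a polynomial ring is strongly $F$-regular, and therefore Cohen--Macaulay \cite[Theorem 3.1]{HH2}. $\Box$

\medskip
Finiteness can be replaced by equidimensionality, as in \cite{Liu}. This is the form relevant to invariants of algebraic groups.

\begin{Corollary}
Let $A\subset S(V)$ be a finitely generated normal graded subalgebra of dimension $d\ge2$ with an isolated singularity. Suppose that:
\begin{enumerate}
\item $A_+S(V)$ has height $d$;
\item $Q(S(V))$ is separable over $Q(A)$;
\item $A$ has a nonzero homogeneous element $f$ of degree prime to $p$.
\end{enumerate}
Then $A\cong S(W)^H$, with $(H,W)$ as in Theorem B.
\end{Corollary}

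\pf Let $\pi:V^*\to\Spec A$ be the induced map. By (2), there is $v\in V^*$ such that $\pi$ is smooth at $v$ and $f(v)\ne0$. Euler's formula and (3) give $d\pi_v(v)\ne0$. So the restriction of $\pi$ to some $d$-dimensional subspace containing $v$ is \'etale at $v$.

Being \'etale somewhere is an open condition on the subspace. By (1), a general $d$-dimensional subspace meets $\pi^{-1}(\pi(0))$ only in $0$. For a subspace $V'$ with both properties, $A\subset F[V']$ is finite and separable, and Theorem B applies. $\Box$

\medskip
We end by showing that the hypotheses of Theorem B are needed.

\begin{Example}[Separability]
Let $R=F[y_1,y_2,y_3,y_4,z]/(z^p-y_1y_2-y_3y_4)$, with $\deg y_i=p$ and $\deg z=2$. It is singular exactly at its vertex. The polynomial ring $F[y_1^{1/p},\dots,y_4^{1/p}]$ is finite and purely inseparable over it. Hence its local fundamental group is trivial, and it is not a tame quotient singularity.
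\end{Example}

\begin{Example}[Grading and isolatedness]
In characteristic $2$, Artin \cite{Ar} describes actions of $\mathbb Z/2$ on $F[[u,v]]$ which are free away from the closed point. The quotients are isolated singularities with a separable regular cover. Their local fundamental group is $\mathbb Z/2$, so they are not tame quotients.

For $p\ge3$, let $\mathbb Z/p$ act on $V=F^3$ by a single Jordan block. There are no nontrivial pseudo-reflections, so $S(V)^{\mathbb Z/p}$ has local fundamental group $\mathbb Z/p$. It is graded, but is singular along the image of the fixed line.
\end{Example}

\begin{Example}[Separability of the projective map is not enough]
Let $p$ be odd, and let
$$R=F[a,b,z,w]/(ab-z^p-w^2),$$
where $a,b,z,w$ have degrees $1,\,2p-1,\,2,\,p$. This is an isolated singularity. It is factorial, since $a$ is prime and $R[1/a]$ is a localized polynomial ring. The group $\Gm$ acts freely off the $b$-axis. So the surface $Y=\Proj R$ has just one singular point, a cyclic quotient singularity of order $2p-1$.

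Give $h,s,u$ the degrees $1,\,p,\,2p-1$, and put
\begin{gather*}
a=h^p,\qquad z=hu-s^2,\qquad w=s^p+h^{p^2-p}s,\\
b=u^p+2h^{p^2-2p}s^{p+1}+h^{2p^2-3p}s^2.
\end{gather*}
These satisfy the equation of $R$ and vanish together only at the origin. They define a finite morphism $\mathbb P(1,p,2p-1)\to Y$. On the chart $h=1$ it is $(s,u)\mapsto(s^p+s,\,u-s^2)$, which is \'etale. Composing with
$$(X_0:X_1:X_2)\mapsto(X_0,\ X_1^p+X_0^{p-1}X_1,\ X_2^{2p-1})$$
gives a separable finite morphism $\mathbb P^2\to Y$. The extension of graded rings is inseparable, since $a=h^p$.

The ring $R$ is purely inseparable over $F[a,b,w]$. By Lemma \ref{purity}, it has no nontrivial graded cover which is \'etale in codimension one. Thus the smooth locus of $Y$ is simply connected. Moreover the Cox ring of $Y$ is $R$, which is singular. Consequently $Y$ is not the quotient of a weighted projective plane by a group acting freely in codimension one.

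In characteristic zero, every normal projective image of $\mathbb P^2$ of positive dimension is such a quotient \cite[Theorem 1.7]{Liu}. So that theorem fails in odd characteristic, even for separable maps onto surfaces with tame quotient singularities.
\end{Example}

\end{document}
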